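# Balanced forests of grids without random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon, Pegden and Tucker-Foltz proved that a polynomial fraction of the $k$-component spanning forests of a grid have components of equal size. We give a short proof from first principles. It uses no dual trees, no Wilson's algorithm and no random walks. The main step applies a telescoping identity to one explicit function. The resulting bounds are stronger than the original ones and have an explicit constant.

## 1. Introduction

A *$k$-forest* of a graph is a spanning forest with $k$ components. It is *balanced* if all its components have the same number of vertices. The components of a uniformly random $k$-forest follow the *spanning tree distribution* on $k$-partitions, which weights a partition by the product of the spanning tree counts of its parts.

### Previous results

Charikar, Liu, Liu and Vuong [2] conjectured that, for fixed $k$, a uniform $k$-forest of the $m\times n$ grid is balanced with probability at least $1/\mathrm{poly}(m,n)$. They proved this when one side is bounded.

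Cannon, Pegden and Tucker-Foltz [1, Theorems 15 and 2] confirmed the conjecture as follows. Let $m\ge n$ and $k\mid m$. For an absolute constant $\beta$:

* some fixed set of $k-1$ edges splits a uniform spanning tree into a balanced $k$-forest with probability at least $\beta^{-k^2}(mn^3)^{-(k-1)}$;
* a uniform $k$-forest is balanced with probability at least $\beta^{-k^2}(m^3n^5)^{-(k-1)}$.

The second statement is their main theorem. I know of no other proof of it. For $n=k=2$, Gallagher and Tapp [3] computed exactly the probability that a uniform spanning tree has a balanced split.

### The result

**Theorem.** *Let $G$ be the $m\times n$ grid graph, where $m\ge n\ge1$ and $k\mid m$.*

*(a) There is a set $S$ of $k-1$ edges such that a uniform spanning tree $T$ of $G$ satisfies*
$$\Pr[\,S\subseteq T\text{ and }T-S\text{ is balanced}\,]\ \ge\ \exp(-\pi k^2)\,n^{-4(k-1)}.$$

*(b) A uniform $k$-forest of $G$ is balanced with probability at least*
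$$\exp(-\pi k^2)\,(mn^5)^{-(k-1)}.$$

Since $n\le m$, this implies both statements of [1] with $\beta=\exp(\pi)$. The bound in (a) does not depend on $m$. The exponent of $m$ in (b) is optimal, because for $n=1$ the probability is $1/\binom{m-1}{k-1}$. We do not treat the approximate-balance results of [1] for other lattices.

### What is new and what is borrowed

The proof in [1] passes to the dual spanning tree, generates it by Wilson's algorithm, and estimates the probability that a random walk crosses a thin rectangle. That estimate uses the ballot theorem, hitting times, the reflection principle, concentration bounds and a chaining argument. A footnote in [1] observes that it also follows from standard results on harmonic functions. That shortcut still relies on tree duality, Wilson's theorem and the potential theory of random walks.

The new step here is to count the cuts of a rectangle directly. A telescoping sum (Lemma 1) gives an identity for cuts from any function on the vertices. For a suitable function, every unwanted cut contributes exactly zero (Lemma 3). Rayleigh monotonicity (Lemma 2), which follows from the same identity, then transfers the cuts to $G$. Beyond elementary linear algebra and Cauchy–Schwarz, we use only one fact without proof: two paths in a rectangle that join interlaced pairs of boundary points must meet.

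From [1] we keep the idea of placing two congruent boxes on each dividing line and matching their areas by Cauchy–Schwarz. We also keep its upper bound on the number of $k$-forests. Lemmas 1 and 2 are forms of classical results of Kirchhoff and Rayleigh [5, Chapters 2 and 4], and the function in Lemma 3 comes from the usual separation of variables [4, Chapter 8]. All of these steps are proved below.

## 2. A telescoping identity

Write $\tau(H)$ for the number of spanning trees of a finite graph $H$. The Laplacian of $H$ is
$$Lf(z)=\sum_{z'\sim z}\bigl(f(z)-f(z')\bigr).$$

Let $H$ be connected, with a marked edge $e=uv$. A *cut* is a vertex set $A$ with $u\in A$ and $v\notin A$. Let $F(A)$ be the set of edges between $A$ and its complement $A^c$, **other than $e$**. Define
$$p(A)=\frac{\tau(H-F(A))}{\tau(H)}=\frac{\tau(H[A])\,\tau(H[A^c])}{\tau(H)}.$$
This is the probability that a uniform spanning tree contains $e$ and is split by it into $A$ and $A^c$. In particular, $\sum_A p(A)=1-\tau(H-e)/\tau(H)$.

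**Lemma 1.** *For every $f:V(H)\to\mathbb R$,*
$$\sum_{\text{cuts }A}p(A)\sum_{z\in A}Lf(z)=f(u)-f(v).$$

*Proof.* Edges inside $A$ cancel, so the inner sum is the sum of $f(z)-f(z')$ over edges $zz'$ with $z\in A$ and $z'\notin A$. Hence $\tau(H)$ times the left side is the sum of $f(z)-f(z')$ over all pairs

> (a 2-forest separating $u$ from $v$, an edge $zz'$ from the component of $u$ to that of $v$).

Adding the edge to the forest is a bijection onto the pairs

> (a spanning tree, a step $z\to z'$ of its path from $u$ to $v$).

For each tree, the sum over the steps telescopes to $f(u)-f(v)$. ∎

**Lemma 2.** *If $H$ is a connected subgraph of a connected graph $K$, and $F\subseteq E(H)$, then*
$$\frac{\tau(K-F)}{\tau(K)}\ \ge\ \frac{\tau(H-F)}{\tau(H)}.$$

*Proof.* We may assume that $H-F$ is connected. By deleting one edge at a time, we may also assume that $F$ is a single edge $e=uv$.

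For $J\in\{H,K\}$, choose $g_J$ with Laplacian $\mathbf 1_u-\mathbf 1_v$ on $J$. This is possible because the Laplacian is symmetric and its kernel consists of the constants. By Lemma 1,
$$R_J:=g_J(u)-g_J(v)=1-\tau(J-e)/\tau(J)>0.$$
Put $\langle f,g\rangle_J=\sum_{zz'\in E(J)}(f(z)-f(z'))(g(z)-g(z'))$. Summation by parts gives $\langle f,g_J\rangle_J=f(u)-f(v)$ for every $f$. By Cauchy–Schwarz and $E(H)\subseteq E(K)$,
$$R_K^2=\langle g_K,g_H\rangle_H^2\le\langle g_K,g_K\rangle_K\,\langle g_H,g_H\rangle_H=R_KR_H.$$
So $R_K\le R_H$, which is the claim. ∎

## 3. Cutting one box

For positive integers $a$ and $h$, let $B$ be the $2a\times h$ grid with vertex set
$$\{(x,y)\in(\mathbb Z+\tfrac12)^2:\ |x|<a,\ 0<y<h\}.$$
Mark the middle edge $e=uv$ of its bottom row, where $u=(-\frac12,\frac12)$ and $v=(\frac12,\frac12)$.

Call the left column, the right column and the bottom row the three *walls* of $B$. A cut $A$ is *good* if $p(A)>0$ and $A$ agrees with the left half $\{x<0\}$ on all three walls.

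**Lemma 3.** $\displaystyle\sum_{A\text{ good}}p(A)\ \ge\ \frac1{a\,\sinh\bigl(\pi h/(2a)\bigr)}.$

*Proof.* First, a cut with $p(A)>0$ that contains some but not all of the top row is good. Indeed, $A$ and $A^c$ are both connected. If $h=1$, this forces $A$ to be the left half. If $h\ge2$, planarity prevents $A$ and $A^c$ from interlacing around the boundary cycle of $B$, so exactly two edges of that cycle join $A$ to $A^c$. One is $e$ and the other lies in the top row, so $A$ is good.

Now let $\theta=\pi/(2a)$ and $s=\sin(\theta/2)$, and define $\lambda>0$ by $\sinh(\lambda/2)=s$. Then $\lambda\le 2s\le\theta$, and
$$\cos\theta+\cosh\lambda=(1-2s^2)+(1+2s^2)=2.$$
Therefore the function
$$f(x,y)=-\sin(\theta x)\cosh(\lambda y)$$
equals the average of its four neighbouring values at every point of $(\mathbb Z+\frac12)^2$.

The function $f$ is symmetric about each of the lines $x=-a$, $x=a$ and $y=0$. So it does not change along lattice edges that leave $B$ leftwards, rightwards or downwards. Its Laplacian in $B$ therefore vanishes off the top row, and on the top row
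$$Lf(x,h-\tfrac12)=f(x,h+\tfrac12)-f(x,h-\tfrac12)=-2s\,\sinh(\lambda h)\,\sin(\theta x).$$

These $2a$ values sum to zero, and $a$ of them are positive. Thus $\sum_{z\in A}Lf(z)$ is always at most $2sa\sinh(\lambda h)$, and it is zero if $A$ contains all or none of the top row. By the first paragraph, only good cuts contribute to Lemma 1. Hence
$$2sa\,\sinh(\lambda h)\sum_{A\text{ good}}p(A)\ \ge\ f(u)-f(v)=2s\cosh(\lambda/2)\ \ge\ 2s.$$
Since $\lambda\le\theta$, the lemma follows. ∎

## 4. Proof of the theorem

Assume $k\ge2$, since $k=1$ is trivial. Put
$$w=m/k,\qquad a=\lceil \min(w,n)/2\rceil,\qquad h=\lceil n/2\rceil.$$
Then $a\le h\le n$. Also $h\le ka$, because $ka$ is an integer and $m\ge n$ gives $ka\ge n/2$.

A cut of $B$ has at most $2ah$ possible sizes. Group the good cuts by size and apply Cauchy–Schwarz, then Lemma 3 and $\sinh t\le\frac12\exp(t)$. This gives
$$
W:=\sum_{\substack{A,A'\text{ good}\\|A|=|A'|}}p(A)\,p(A')\ \ge\ \frac1{2ah}\Bigl(\sum_{A\text{ good}}p(A)\Bigr)^2\ \ge\ \frac{2\exp(-\pi k)}{n^4}. \tag{1}
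$$
We will show that the probability in (a) is at least $(W/4)^{k-1}$.

**The boxes.** Place the vertices of $G$ at the points of $(\mathbb Z+\frac12)^2$ in $(0,m)\times(0,n)$. Give colour $i$ to the strip $(i-1)w<x<iw$. For $1\le i\le k-1$, consider the induced subgraphs
$$B_i^+=\{|x-iw|<a,\ y>n-h\},\qquad B_i^-=\{|x-iw|<a,\ y<h\}.$$
Identify $B_i^+$ with $B$ by a translation, and $B_i^-$ with $B$ by a half-turn. In both cases the top row of $B$ lies on the boundary of $G$. Let $e_i^\pm$ be the copies of $e$, and set $S=\{e_1^+,\dots,e_{k-1}^+\}$.

Since $2a\le w+1$ and $n\le2h\le n+1$, the following hold.

1. The left half of $B_i^\pm$ has colour $i$ and its right half has colour $i+1$. Every edge between two strips lies in a box.
2. Any overlap of two boxes lies within a single wall of each.
3. A vertex of a box that is not on a wall has all its $G$-neighbours in that box.

**Recolouring.** For each $i$, choose good cuts $A_i^+$ of $B_i^+$ and $A_i^-$ of $B_i^-$ with $|A_i^+|=|A_i^-|$. In $B_i^+$, give $A_i^+$ colour $i$ and the rest colour $i+1$. In $B_i^-$, give $A_i^-$ colour $i+1$ and the rest colour $i$.

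```
1 1 1 | 1 1 2 2 2 2 | 2 2 2 2 3 3 | 3 3 3
1 1 1 | 1 1 1 1 1 2 | 2 2 2 2 2 3 | 3 3 3
1 1 1 | 1 1 1=2 2 2 | 2 2 2=3 3 3 | 3 3 3
      +-------------+-------------+
1 1 1 | 1 1 1-2 2 2 | 2 2 2-3 3 3 | 3 3 3
1 1 1 | 1 1 1 2 2 2 | 2 2 3 3 3 3 | 3 3 3
1 1 1 | 1 1 2 2 2 2 | 2 3 3 3 3 3 | 3 3 3
```

*A recolouring for $m=18$, $n=6$, $k=3$. The edges $e_i^+$ are drawn as `=` and the edges $e_i^-$ as `-`.*

No wall vertex changes colour, so by property 2 the instructions do not conflict. The net transfer from colour $i+1$ to colour $i$ is
$$(|A_i^+|-ah)-(|A_i^-|-ah)=0.$$
So every colour still has $wn$ vertices. By properties 1 and 3, every edge joining different colours lies in a box. Such an edge is therefore some $e_i^\pm$ or belongs to some $F(A_i^\pm)$.

**Deleting edges.** Delete the sets $F(A_i^\pm)$ from $G$, one box at a time. None of these edges lies within a wall of its box, so by property 2 each box is intact when its turn comes. Apply Lemma 2 with $K$ the current graph and $H$ the box. The number of spanning trees is multiplied by at least $p(A_i^\pm)>0$, and in particular the graph stays connected.

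If $n$ is odd, then $e_i^-=e_i^+$. If $n$ is even, these two edges are opposite sides of a unit square, whose other two sides lie in no box and so are still present. In that case also delete each $e_i^-$. By Lemma 2 applied to the square, each such deletion retains at least $1/4$ of the spanning trees.

In both cases the resulting graph $G'$ satisfies
$$\tau(G')\ \ge\ \tau(G)\prod_{i=1}^{k-1}\frac{p(A_i^+)\,p(A_i^-)}4. \tag{2}$$
The only edges of $G'$ between its $k$ colour classes are the $k-1$ edges of $S$. So every spanning tree $T$ of $G'$ contains $S$, and the $k$ components of $T-S$ are the colour classes. In particular, $T-S$ is balanced.

**Counting.** The ends of $e_i^+$ always have colours $i$ and $i+1$, from left to right. Hence $T-S$ determines the colouring, and so it determines the cuts $A_i^\pm$. Different choices of cuts therefore give disjoint sets of spanning trees of $G$. Summing (2) over all choices and using (1), we get
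$$
\Pr[\,S\subseteq T\text{ and }T-S\text{ is balanced}\,]\ \ge\ \Bigl(\frac W4\Bigr)^{k-1}\ \ge\ \Bigl(\frac{\exp(-\pi(k+1))}{n^4}\Bigr)^{k-1}\ \ge\ \frac{\exp(-\pi k^2)}{n^{4(k-1)}}.
$$
This proves (a).

The map $T\mapsto T-S$ is injective on trees containing $S$. So $G$ has at least $\exp(-\pi k^2)\,n^{-4(k-1)}\,\tau(G)$ balanced $k$-forests. Every $k$-forest arises by deleting $k-1$ edges from some spanning tree, so $G$ has at most
$$\binom{mn-1}{k-1}\tau(G)\le(mn)^{k-1}\tau(G)$$
$k$-forests in total. Dividing proves (b). ∎
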